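\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ff}{\mathbb{F}_p}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TAQ}{\mathrm{TAQ}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gp}{\mathbb{G}_{\mathrm{pic}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}

\title[Loday constructions of $\Ff$ at all primes]{Iterated topological Hochschild homology and Loday constructions of $\Ff$ at all primes}
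\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every pointed connected space $X$, we prove that $X\otimes\Ff$ is equivalent, as an $\Ee_\infty$-$\Ff$-algebra, to the Loday construction of the wedge of spheres with the same mod $p$ homology as $X$. For tori, this extends Zha's computation of iterated topological Hochschild homology to $p=2$ and lifts it from homotopy rings to $\Ee_\infty$-algebras. We deduce that $\Ff$ is stable in the sense of Lindenstrauss--Richter.
\end{abstract}

\maketitle

\section{Introduction}

An $\Ee_\infty$-ring $A$ can be tensored with a space $X$, and the result $X\otimes A$ is called the Loday construction. The circle gives topological Hochschild homology, the sphere $S^n$ gives higher THH, and the torus $T^n$ gives $n$-fold iterated THH. This paper determines $X\otimes\Ff$ for all connected spaces and all primes.

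The answer is known for spheres. Put
\[B_1=\Ff[\mu],\quad |\mu|=2,\qquad B_{n+1}=\Tor^{B_n}(\Ff,\Ff).\]
Then $\pi_*(S^n\otimes\Ff)\cong B_n$. This is due to B\"okstedt \cite{Bok} for $n=1$, and to Basterra--Mandell (unpublished) and Dundas--Lindenstrauss--Richter \cite{DLR18} in general.

For tori, Veen \cite{Vee18} obtained a ring isomorphism
\begin{equation}\label{eq:torus}
\pi_*(T^n\otimes\Ff)\cong\bigotimes_{\varnothing\neq U\subseteq\{1,\dots,n\}}B_{|U|}
\end{equation}
in the ranges $n\leq p$, $p\geq5$ and $n\leq2$, $p=3$. Recently, Zha \cite{Zha26} proved \eqref{eq:torus} for all $n$ and all odd primes. To our knowledge, this is the strongest previous result. As noted there, the $\Ee_2$-description of $\THH(\Ff)$ by Bay{\i}nd{\i}r--Moulinos \cite{BM22} gives access to $n\leq3$ at every prime.

The right side of \eqref{eq:torus} is what one gets from a wedge of spheres with the same suspension as $T^n$. Calculations of this kind led to the question whether $X\otimes A$ depends only on $\Sigma X$. Lindenstrauss--Richter \cite{LR22} call $A$ \emph{stable} if this holds for the underlying spectrum, and \emph{multiplicatively stable} if it holds for the augmented $\Ee_\infty$-$A$-algebra. They establish stability for $\Ee_\infty$ Thom spectra, $KU$ and $KO$, among others, whereas Dundas--Tenti \cite{DT18} showed that $\mathbb{Q}[t]/t^2$ is not stable.

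Our main theorem says that, for $\Ff$, only the mod $p$ Betti numbers matter. We write $b_n=\dim\widetilde H_n(X;\Ff)$, which may be infinite.

\begin{thm}\label{thm:main}
Let $p$ be any prime and $X$ any pointed connected space. There are equivalences of augmented $\Ee_\infty$-$\Ff$-algebras
\[X\otimes\Ff\;\simeq\;\Big(\bigvee_{n\geq1}\bigvee_{b_n}S^n\Big)\otimes\Ff\;\simeq\;\THH(\Ff)^{\otimes b_1}\otimes\bigotimes_{n\geq2}B_n^{\otimes b_n}.\]
In the last term, tensor products are taken over $\Ff$, and $B_n$ is regarded as a commutative differential graded algebra with zero differential.
\end{thm}

\begin{cor}\label{cor:torus}
For every prime $p$ and every $n\geq1$, the $\Ee_\infty$-$\Ff$-algebra $T^n\otimes\Ff$ is the tensor product over $\Ff$ of the algebras $S^{|U|}\otimes\Ff$ for $\varnothing\neq U\subseteq\{1,\dots,n\}$. In particular, \eqref{eq:torus} holds at $p=2$.
\end{cor}

These equivalences depend on choices. We claim neither naturality in $X$ nor equivariance for the torus action. They nevertheless settle both stability questions for $\Ff$.

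\begin{thm}\label{thm:stable}
Let $p$ be any prime, and let $\mathcal{A}_*$ be the dual Steenrod algebra.
\begin{enumerate}
\item For every pointed space $X$, there is a ring isomorphism
\[\pi_*(X\otimes\Ff)\cong\mathcal{A}_*^{\otimes b_0}\otimes\bigotimes_{n\geq1}B_n^{\otimes b_n}.\]
In particular, $\Ff$ is stable.
\item Multiplicative stability holds for connected spaces.
\item It fails for disconnected spaces: $S^1\vee S^0$ and $S^1_+$ have equivalent suspensions, but their Loday constructions are not equivalent as $\Ee_\infty$-$\Ff$-algebras.
\end{enumerate}
\end{thm}

The proof does not use the earlier torus computations. It has two ingredients. First, every $\Ff$-module is induced from the sphere spectrum, and this forces the cotangent complex of $X\otimes\Ff$ to be free. The resulting derivations give $\Ee_\infty$-maps to shuffle algebras, which detect the factors $B_n$ with $n\geq2$. This step is analogous to the formality theorem of Arinkin--C\u{a}ld\u{a}raru \cite{AC12} for derived self-intersections.

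Second, we detect the polynomial factors by constructing an $\Ee_\infty$-retraction of $T^2\otimes\Ff$ onto $(S^1\vee S^1)\otimes\Ff$. This uses the description of $\THH(\Ff)$ by Nikolaus--Scholze \cite{NS18}, together with Carmeli's formula \cite{Car23} for the effect of Frobenius on strictly invertible modules.

\subsection*{Organization}
Section \ref{sec2} describes the cotangent complex of a Loday construction and recalls the case of spheres. Section \ref{sec3} constructs the retraction. Section \ref{sec4} turns derivations into maps of algebras. Theorems \ref{thm:main} and \ref{thm:stable} are proved in Section \ref{sec5}.

\subsection*{Conventions}
We use the $\infty$-categorical language of \cite{HA} and the following notation.
\begin{enumerate}
\item We write $k=\Ff$. Homology has coefficients in $k$, and a discrete ring is identified with its Eilenberg--MacLane spectrum.
\item An \emph{algebra} is an $\Ee_\infty$-$k$-algebra. It is \emph{connected} if it is connective with $\pi_0=k$. A connected algebra has a unique augmentation $\epsilon$.
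\item $\Map(A,A')$ is the space of maps of $\Ee_\infty$-rings over $\Ss$.
\item A commutative differential graded $k$-algebra (cdga) defines an algebra through the symmetric monoidal functor from chain complexes to $k$-modules. A graded-commutative $k$-algebra is given the zero differential.
\item A module is \emph{free} if it is a sum of shifts of the ring. Infinite tensor products are colimits of finite ones.
\item We write $P=\THH(k)$, with unit $\eta\colon k\to P$. For a set $I$, we put $P_I=(\bigvee_IS^1)\otimes k$, so that $\pi_*P_I=k[\mu_i\mid i\in I]$.
\end{enumerate}

\section{Recollections on the Loday construction and the cotangent complex}\label{sec2}

The Loday construction $X\otimes A$ is the colimit of the constant $X$-indexed diagram of $\Ee_\infty$-rings with value $A$. A map $X\otimes A\to A'$ is therefore the same as a map of spaces $X\to\Map(A,A')$. In particular, the identity of $S^1\otimes A=\THH(A)$ corresponds to a \emph{tautological loop} $\gamma_A$ in $\Map(A,\THH(A))$, which is natural in $A$.

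The construction preserves colimits in each variable, and $(X\times X')\otimes A\simeq X\otimes(X'\otimes A)$. If $X$ is pointed, then $X\otimes k$ is an augmented algebra, and it is connected when $X$ is. Wedges become tensor products over $k$. For a pointed subcomplex $X'\subseteq X$, we have
\[(X/X')\otimes k\simeq k\otimes_{X'\otimes k}(X\otimes k).\]

For an augmented algebra $R$ with cotangent complex $L_{R/k}$, put $\TAQ(R)=k\otimes_RL_{R/k}$. This functor is left adjoint to the trivial square-zero extension $M\mapsto k\oplus M$. The unit of the adjunction induces a map
\[q\colon\pi_{>0}R\longrightarrow\TAQ_*(R)\]
which kills decomposables. We use two standard facts.
\begin{enumerate}
\item[(T1)] $\TAQ$ is the stabilization functor of augmented algebras; see \cite{BM05} and \cite[\S7.3.4]{HA}. Hence, for $j>0$,
\[\TAQ_j(S^n\otimes k)\cong\mathrm{colim}_m\,\pi_{j+m}(S^{n+m}\otimes k).\]
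The colimit is taken along the suspension maps, and $q$ is the canonical map into it.
\item[(T2)] A map $R\to R'$ of connected algebras which is an equivalence on $\TAQ$ is an equivalence. Indeed, $L_{R'/R}$ is connective and $k\otimes_{R'}L_{R'/R}=0$. So $L_{R'/R}=0$, and \cite[Corollary 7.4.3.4]{HA} applies.
\end{enumerate}

Since $k$ is a field, we may fix a wedge of spheres $W$ and a $k$-linear equivalence $L_{k/\Ss}\simeq k\otimes W$.

\begin{prop}\label{prop:free}
Let $X$ be a pointed space and $R=X\otimes k$. There is an equivalence of $R$-modules $L_{R/k}\simeq R\otimes\Sigma^\infty X\otimes W$, natural in $X$. In particular, $L_{R/k}$ is free, and naturally
\[\TAQ_*(X\otimes k)\cong\widetilde H_*(X)\otimes H_*(W).\]
\end{prop}
\begin{proof}
Consider the category of pairs $(A,M)$, where $A$ is an $\Ee_\infty$-ring and $M$ is an $A$-module. The functor $A\mapsto(A,L_{A/\Ss})$ is left adjoint to $(A,M)\mapsto A\oplus M$, by \cite[\S\S7.3.2, 7.3.4]{HA}. The functor from $\mathrm{CAlg}\times\mathrm{Sp}$ to pairs given by $(A,W')\mapsto(A,A\otimes W')$ is left adjoint to the forgetful functor. Both therefore preserve colimits.

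We compute the colimit of the constant $X$-indexed diagram with value $(k,L_{k/\Ss})\simeq(k,k\otimes W)$ using each of these functors. This gives
\[L_{R/\Ss}\simeq R\otimes\Sigma^\infty_+X\otimes W,\]
naturally in $X$. The cofiber of the map induced by the base point is $L_{R/k}$. This module is induced from the $k$-module $k\otimes\Sigma^\infty X\otimes W$, so it is free.
\end{proof}

Combining the proposition with (T2) gives the following.

\begin{cor}\label{cor:hom}
A mod $p$ homology isomorphism $X\to X'$ of pointed connected spaces induces an equivalence $X\otimes k\simeq X'\otimes k$.
\end{cor}

We next describe the generators for spheres.

\begin{Def}
For a homogeneous element $y$ of positive degree, put $h(y)=p$ if $|y|$ is even and $h(y)=2$ if $|y|$ is odd. For a positively graded set $Y$, define the graded-commutative algebra
\[N(Y)=\bigotimes_{y\in Y}k[y]/(y^{h(y)}).\]
Fix a total order on $Y$. The \emph{reduced monomials} in $Y$ are the products $y_1^{e_1}\cdots y_r^{e_r}$ with $r\geq0$, $y_1<\dots<y_r$ and $0<e_j<h(y_j)$.
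\end{Def}

The reduced monomials form a basis of $N(Y)$. By graded commutativity and additivity of $p$th powers, every homogeneous $a\in N(Y)$ of positive degree satisfies $a^{h(a)}=0$.

\begin{thm}[{\cite{Bok}, \cite[Remark 3.9]{DLR18}}]\label{thm:DLR}
For all primes $p$ and all $n\geq1$, there is an isomorphism of graded $k$-algebras $\pi_*(S^n\otimes k)\cong B_n$.
\end{thm}

\begin{lem}\label{lem:sphere}
For $n\geq2$, we have $\pi_*(S^n\otimes k)\cong B_n\cong N(Y_n)$ for a graded set $Y_n$ concentrated in degrees at least $n+1$. The classes $q(y)$, for $y\in Y_n$, are linearly independent in $\TAQ_*(S^n\otimes k)$.
\end{lem}
\begin{proof}
The algebra $B_2$ is exterior on a class of degree $3$. We recall Cartan's calculation of $\Tor^{N(\{y\})}(k,k)$; see \cite{Car55,BLPRZ15}. If $h(y)=2$, it is a divided power algebra on the class $[y]$ of bidegree $(1,|y|)$. Otherwise, it is an exterior algebra on $[y]$ tensored with a divided power algebra on a class of bidegree $(2,p|y|)$. A divided power algebra is $N$ of the set of divided powers of order $p^i$, $i\geq0$.

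By induction, $\Tor^{B_n}(k,k)\cong N(Y_{n+1})$, where $Y_{n+1}$ consists of bihomogeneous classes of positive filtration and total degree at least $n+2$. There are finitely many in each total degree. Those of filtration one are the classes $[y]$ for $y\in Y_n$.

As in \cite[Corollary 2.5]{Zha26}, Theorem \ref{thm:DLR} and a dimension count show that the multiplicative bar spectral sequence
\[\Tor^{B_n}(k,k)\Longrightarrow\pi_*(S^{n+1}\otimes k)\]
collapses. Choose representatives of the classes in $Y_{n+1}$, taking the suspension of $y$ to represent $[y]$. Each representative $a$ satisfies $a^{h(a)}=0$, because the abutment is isomorphic to $B_{n+1}$. They therefore define a ring map $N(Y_{n+1})\to\pi_*(S^{n+1}\otimes k)$. It is an isomorphism, since it is one on associated graded algebras.

It follows that suspension induces an injection from the indecomposables of $\pi_*(S^n\otimes k)$ to those of $\pi_*(S^{n+1}\otimes k)$. This holds for every $n\geq2$, so (T1) shows that $q$ is injective on indecomposables.
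\end{proof}

\section{The retraction onto the polynomial part}\label{sec3}

The goal of this section is Proposition \ref{prop:rho}, which provides a map to $P_I$ detecting all the classes $\mu_i$. Subsection \ref{sub31} draws two consequences from the work of Nikolaus--Scholze. Subsection \ref{sub32} shows that the Whitehead tower of $P$ has trivial monodromy along the tautological loop. Subsection \ref{sub33} uses this to kill the exterior generator of $T^2\otimes k$.

\subsection{The Tate construction}\label{sub31}
Let $\Tt$ be the circle group, acting trivially on $\Zz$. Put $K=\Zz^{tC_p}$, with its residual action of $\Tt/C_p$. We have $\pi_*K=k[t^{\pm1}]$ with $|t|=-2$.

For an $\Ee_\infty$-ring $A$ with $C_p$-action, there is a natural $\Ee_\infty$-map
\[\phi_A\colon A\longrightarrow(A^{\otimes p})^{tC_p}\longrightarrow A^{tC_p}.\]
The first arrow is the Tate diagonal, and the second is induced by the action map $A^{\otimes p}=C_p\otimes A\to A$. For the trivial action, $\phi_A$ is the Tate-valued Frobenius. The cyclotomic Frobenius $\varphi\colon P\to P^{tC_p}$ is an $\Ee_\infty$-map, equivariant along $\Tt\cong\Tt/C_p$, and satisfies $\varphi\eta\simeq\phi_P\eta$; see \cite[\S IV.2]{NS18}.

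\begin{thm}[{\cite[Corollary IV.4.13]{NS18}}]\label{thm:NS}
There is a $\Tt$-equivariant $\Ee_\infty$-map $i\colon\Zz\to P$ such that $i^{tC_p}\colon K\to P^{tC_p}$ is an equivalence. The equivariant map $j=(i^{tC_p})^{-1}\varphi$ identifies $P$ with $\tau_{\geq0}K$.
\end{thm}

Let $\alpha$ be the loop in $\Map(K,K)$ given by the residual action. Equivariance of $j$ gives $j\circ\gamma_k\simeq\alpha\circ j\eta$.

\begin{lem}\label{lem:order}
The loops $\alpha$, $\gamma_k$ and $\gamma_P$ have order dividing $p$. Moreover, there is a map of algebras $r\colon BC_p\otimes k\to P$ whose restriction along a generating loop $S^1\to BC_p$ is the identity of $P$.
\end{lem}
\begin{proof}
Choose a contractible topological abelian group $E\Tt$ containing $\Tt$, and put $BC_p=E\Tt/C_p$. This group acts on itself by translation, and hence on the cochain ring $\Zz^{BC_p}=\Zz^{hC_p}$. The residual action is its restriction along $\Tt/C_p\to BC_p$, which is a generating loop.

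Since $BC_p$ is connected, its action passes to the localization $K=\Zz^{hC_p}[t^{-1}]$, and then to $P\simeq\tau_{\geq0}K$. Thus $\alpha$ extends over $BC_p$. The orbit of $\eta$ is a pointed map $BC_p\to\Map(k,P)$ extending $\gamma_k$, and we take $r$ to be its adjoint. Finally, $\gamma_P$ is obtained from $\gamma_k$ by applying $S^1\otimes-$ and interchanging the two circles of $T^2$.
\end{proof}

\begin{lem}\label{lem:frob}
The $\Ee_\infty$-map $\phi_\Zz\colon\Zz\to K$ is homotopic to the composite $\Zz\to k\xrightarrow{\eta}P\xrightarrow{j}K$.
\end{lem}
\begin{proof}
Put $g=(i^{tC_p})^{-1}\phi_P\colon P\to K$. Then $g\eta\simeq j\eta$, and naturality of $\phi$ gives $gi\simeq\phi_\Zz$.

Restricting along the multiplication $\Tt\times C_p\to\Tt$, we regard $i$ as a $\Tt$-equivariant map of $\Ee_\infty$-rings with $C_p$-action. Here $\Tt$ acts trivially on the source. Naturality of $\phi$ then makes $g$ equivariant for the usual $\Tt$-action on $P$ and the \emph{trivial} $\Tt$-action on $K$.

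The homotopy orbits of $\Tt$ on $P=\Tt\otimes k$, formed in $\Ee_\infty$-rings, are $k$. So $g$ factors through $\epsilon\colon P\to k$, which gives $g\simeq g\eta\epsilon\simeq j\eta\epsilon$. Hence $\phi_\Zz\simeq j\eta\epsilon i$, and $\epsilon i$ is the unique $\Ee_\infty$-map $\Zz\to k$.
\end{proof}

\subsection{Strictly invertible modules}\label{sub32}
The \emph{strict Picard spectrum} of an $\Ee_\infty$-ring $A$ is
\[\Gp(A)=\tau_{\geq0}\hom(\Zz,\mathrm{pic}(A));\]
see \cite{Car23}. A point of it is a symmetric monoidal functor $M\colon\Zz\to\mathrm{Mod}_A$, where $\Zz$ is discrete. Equivalently, it is a graded $\Ee_\infty$-$A$-algebra whose structure maps $A\to M_0$ and $M_a\otimes_AM_b\to M_{a+b}$ are equivalences. We call this grading the \emph{weight}.

We write $\pi_0\Gp(A)$ additively. The zero element is the constant functor $A$, and $nM$ is the functor $a\mapsto M_{na}$. A map $f\colon A\to A'$ induces a base change map $f_*\colon\Gp(A)\to\Gp(A')$.

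A loop $\gamma$ in $\Map(A,A')$ based at $f$ gives a self-homotopy of the map of spectra $f_*$. Hence it gives a homomorphism
\[\partial_\gamma\colon\pi_0\Gp(A)\longrightarrow\pi_1\Gp(A').\]
This is additive in $\gamma$, and it is compatible with composing $\gamma$ with ring maps on either side. We have $\partial_\gamma M=0$ exactly when the loop of graded $A'$-algebras $x\mapsto\gamma(x)_*M$ is null.

\begin{lem}\label{lem:detect}
The map $j_*\colon\Gp(P)\to\Gp(K)$ is an isomorphism on $\pi_1$. On $\pi_0$, it is injective on the subgroup of elements $M$ with $M_1\simeq P$.
\end{lem}
\begin{proof}
Use the fiber sequence $\Sigma\mathrm{gl}_1A\to\mathrm{pic}(A)\to\pi_0\mathrm{pic}(A)$. It identifies $\pi_1\Gp(A)$ with $[\Zz,\mathrm{gl}_1A]$. It also identifies the subgroup of elements with $M_1\simeq A$ with $[\Zz,\Sigma\mathrm{gl}_1A]$. Since $j$ is a connective cover, $\mathrm{gl}_1P\simeq\mathrm{gl}_1K$.
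\end{proof}

We need two strictly invertible modules. The first is $\cU\in\pi_0\Gp(\Zz)$, given by the commutative differential graded ring $\Zz[v^{\pm1}]$ with $v$ in degree $2$ and weight $1$. We write $\cU_k$ for its base change to $k$.

The second is $\cL\in\pi_0\Gp(P)$, with $\cL_a=\tau_{\geq2a}K\simeq\Sigma^{2a}P$. To define its multiplication, regard $K$ as an algebra via $j\eta$. Its double-speed Whitehead tower is an $\Ee_\infty$-algebra in filtered $k$-modules, and $\cL$ is the underlying graded algebra. The filtered unit has underlying graded algebra $k[z]$, with $z$ in degree $0$ and weight $-1$. We thus have maps of graded $\Ee_\infty$-rings
\begin{equation}\label{eq:z}
\Ss[z]=\Sigma^\infty_+\mathbb{N}\longrightarrow k[z]\longrightarrow\cL,\qquad\text{with}\quad\pi_*\cL=k[z,u^{\pm1}],\quad\mu=zu.
\end{equation}
Here $u$ has degree $2$ and weight $1$. The maps $\tau_{\geq2a}K\to K$ show that $j_*\cL=0$.

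Let $\iota\colon\Zz\to\Zz^{hC_p}\to K$ be the canonical map. The next lemma is a case of a result of Carmeli \cite[\S4.1]{Car23}. We recall the argument.

\begin{lem}\label{lem:carmeli}
In $\pi_0\Gp(K)$, we have $(\phi_\Zz)_*\cU=p\,\iota_*\cU$.
\end{lem}
\begin{proof}
The multiplication $\cU_a^{\otimes p}\to\cU_{pa}$ is $C_p$-equivariant for the trivial action on the target, because the indexing category $\Zz$ is discrete. The Tate diagonal is a lax symmetric monoidal transformation \cite[Proposition III.3.1]{NS18}. Hence the composites
\[\cU_a\longrightarrow(\cU_a^{\otimes p})^{tC_p}\longrightarrow(\cU_{pa})^{tC_p}\simeq(\iota_*\cU)_{pa}\]
form a map of graded $\Ee_\infty$-rings, equal to $\phi_\Zz$ in weight zero. The induced map of graded $K$-algebras $(\phi_\Zz)_*\cU\to p\,\iota_*\cU$ is an equivalence in weight zero. Its source has an invertible class of weight one, so it is an equivalence in every weight.
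\end{proof}

\begin{prop}\label{prop:mono}
We have $\partial_{\gamma_P}\cL=0$ in $\pi_1\Gp(\THH(P))$.
\end{prop}
\begin{proof}
Lemmas \ref{lem:frob} and \ref{lem:carmeli} give
\begin{equation}\label{eq:div}
j_*\eta_*\cU_k=p\,\iota_*\cU.
\end{equation}
By Lemma \ref{lem:order}, both $\partial_\alpha$ and $\partial_{\gamma_P}$ kill multiples of $p$. Therefore
\[j_*\partial_{\gamma_k}\cU_k=\partial_\alpha(j_*\eta_*\cU_k)=0,\]
and Lemma \ref{lem:detect} gives $\partial_{\gamma_k}\cU_k=0$. Since $\gamma_P\circ\eta\simeq\THH(\eta)\circ\gamma_k$, it follows that $\partial_{\gamma_P}(\eta_*\cU_k)=0$.

Let $\iota'\colon\Zz\to P$ be the lift of $\iota$ to the connective cover, and put
\[M=(p-1)\cL+\eta_*\cU_k-p\,\iota'_*\cU\in\pi_0\Gp(P).\]
Then $M_1\simeq\Sigma^{2(p-1)+2-2p}P=P$. Moreover, $j_*M=0$ by \eqref{eq:div} and $j_*\cL=0$. So $M=0$ by Lemma \ref{lem:detect}. Applying $\partial_{\gamma_P}$ to this equation gives $-\partial_{\gamma_P}\cL=0$.
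\end{proof}

\subsection{The construction of the retraction}\label{sub33}
Let $A$ be an $\Ee_\infty$-ring and $A'$ an algebra. A loop in $\Map(A,A')$ induces a ring map $\pi_*A\to\pi_*A'\otimes H^{-*}(S^1)$. The coefficient of the generator of $H^1(S^1)$ is a derivation $\sigma\colon\pi_*A\to\pi_{*+1}A'$. The same applies to graded rings, where $\sigma$ preserves weights.

\begin{prop}\label{prop:retract}
The map of algebras $(S^1\vee S^1)\otimes k\to T^2\otimes k$ admits a retraction.
\end{prop}
\begin{proof}
Write $R=T^2\otimes k=\THH(P)$ and $\pi_*((S^1\vee S^1)\otimes k)=k[\mu_1,\mu_2]$. We number the circles so that the base point $P\to R$ of $\gamma_P$ sends $\mu$ to $\mu_1$.

We first compute $\pi_*R$. The torus is obtained by attaching a cell along the commutator $w\colon S^1\to S^1\vee S^1$. Since $k\simeq P/\mu$, the module $R$ is the cofiber of multiplication by $w_*\mu$ on $(S^1\vee S^1)\otimes k$. The two projections to $S^1$ detect classes of degree $2$, and both make $w$ null. So $w_*\mu=0$. Thus $\pi_*R$ is free over $k[\mu_1,\mu_2]$ on $1$ and a generator of $\pi_3R\cong k$.

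Let $\sigma$ be the derivation defined by $\gamma_P$. The collapse $T^2\to S^2$ sends $\sigma\mu$ to the suspension of $\mu$ in $\pi_3(S^2\otimes k)=\Tor_1^{k[\mu]}(k,k)$, which is nonzero. Hence
\[\pi_*R=k[\mu_1,\mu_2]\{1,\sigma\mu\}.\]

Now put $\cR=R\otimes_P\cL$, formed along the base point of $\gamma_P$. By \eqref{eq:z},
\[\pi_*\cR=k[z,u^{\pm1},\mu_2]\{1,\sigma\mu\},\qquad\mu_1=zu.\]
Proposition \ref{prop:mono} identifies the family of graded $R$-algebras $\gamma_P(x)_*\cL$, for $x\in S^1$, with the constant family $\cR$. The canonical maps $\cL\to\gamma_P(x)_*\cL$ then form a loop $\widetilde\gamma$ of maps of graded $\Ee_\infty$-rings $\cL\to\cR$. It is based at the canonical map and equals $\gamma_P$ in weight zero. So $\sigma$ extends to a derivation $\pi_*\cL\to\pi_{*+1}\cR$. The class $\sigma u$ lies in $\pi_3\cR_1\cong\pi_1R=0$. Therefore
\[\sigma\mu=\sigma(zu)=u\,\sigma z.\]

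Restricting $\widetilde\gamma$ to $\Ss[z]$ gives a graded map $\THH(\Ss[z])\to\cR$. Its $k$-linear extension is a map
\[\mathrm{HH}(k[z]/k)=k\otimes\THH(\Ss[z])\longrightarrow\cR.\]
The source has homotopy $k[z]\{1,\sigma z\}$. Since $\sigma z$ maps to $u^{-1}\sigma\mu$, the module $\pi_*\cR$ is free over this ring on the classes $u^a\mu_2^b$, with $a\in\Zz$ and $b\geq0$. Consequently, the graded $\Ee_\infty$-ring
\[\cR'=\cR\otimes_{\mathrm{HH}(k[z]/k)}k[z]\]
has homotopy $\pi_*\cR/(\sigma z)=k[z,u^{\pm1},\mu_2]$. In weight zero this is $k[\mu_1,\mu_2]$. So the composite
\[(S^1\vee S^1)\otimes k\longrightarrow R=\cR_0\longrightarrow\cR'_0\]
is an equivalence. Composing $R\to\cR'_0$ with its inverse gives the retraction.
\end{proof}

The two-dimensional case suffices to handle any number of circles.

\begin{prop}\label{prop:rho}
For every set $I$, there is a map of algebras $\rho_I\colon B(C_p^{\oplus I})\otimes k\to P_I$ whose restriction along the generating loop of the $i$th summand is the inclusion of the $i$th factor of $P_I$.
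\end{prop}
\begin{proof}
Use Lemma \ref{lem:order} and Proposition \ref{prop:retract} to form the composite
\[BC_p\otimes P\simeq S^1\otimes(BC_p\otimes k)\xrightarrow{S^1\otimes r}S^1\otimes P\longrightarrow P\otimes_kP.\]
Its restriction to $(BC_p\vee S^1)\otimes k$ is $r\otimes\mathrm{id}$. For a set $J$, the ring $BC_p\otimes P_J$ is the coproduct of $J$ copies of $BC_p\otimes P$ in $\Ee_\infty$-rings under $BC_p\otimes k$. We therefore obtain a map
\[s_J\colon BC_p\otimes P_J\longrightarrow P\otimes_kP_J\]
whose restriction to $(BC_p\otimes k)\otimes_kP_J$ is $r\otimes\mathrm{id}$.

Well-order $I$. We construct compatible maps $\rho_J$ for the initial segments $J$, starting from the identity of $k$. If $i$ is the least element outside $J$, set $\rho_{J\cup\{i\}}=s_J\circ(BC_p\otimes\rho_J)$. Its restriction to $(BC_p\vee B(C_p^{\oplus J}))\otimes k$ is $r\otimes\rho_J$. Thus it extends $\rho_J$ and has the required restriction along the new loop. At limit stages, take colimits.
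\end{proof}

\section{Derivations and the nilpotent part}\label{sec4}

In this section we construct maps to $N(Y)$ from algebras with free cotangent complex. Let $Y$ be a totally ordered graded set concentrated in degrees at least $3$, and let $V$ be the graded vector space with basis $Y$. Put
\[E=k\times_{k\oplus V}k\simeq k\oplus\Sigma^{-1}V,\qquad\Sh(V)=k\otimes_Ek.\]
The square defining $E$ induces a map of algebras $\kappa\colon\Sh(V)\to k\oplus V$.

\begin{lem}\label{lem:shuffle}
There is a map of algebras $\nu\colon\Sh(V)\to N(Y)$ whose composite with the projection $N(Y)\to k\oplus V$ agrees with $\kappa$ on homotopy groups.
\end{lem}
\begin{proof}
The algebra $E$ is represented by the square-zero cdga $k\oplus\Sigma^{-1}V$. Its bar resolution is a cdga under the shuffle product, and it is a semifree resolution of $k$ over $E$. So $\Sh(V)$ is represented by the reduced bar construction. This is the cdga $\bigoplus_{l\geq0}V^{\otimes l}$, with the shuffle product and zero differential.

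All these constructions respect the grading in which $V$ has weight one. Hence $\kappa$ kills the words of length at least two. In weight one it is the equivalence $\Sigma\Sigma^{-1}V\simeq V$, which we use to identify the words of length one with $V$.

Let $\mathfrak a$ be the span of the words in $Y$ which are not weakly increasing, or which contain some letter $y$ at least $h(y)$ times. Any shuffle of such a word with another word is again of this kind, so $\mathfrak a$ is an ideal. Modulo $\mathfrak a$, the shuffle power $y^{h(y)}$ vanishes. A reduced monomial $y_1^{e_1}\cdots y_r^{e_r}$, evaluated with the shuffle product, is congruent to $e_1!\cdots e_r!$ times the corresponding increasing word. These coefficients are units, and these words form a basis of the quotient. The quotient is therefore $N(Y)$, and we take $\nu$ to be the quotient map.
\end{proof}

\begin{lem}\label{lem:exp}
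Let $R$ be a connective algebra. Every section $D\colon R\to R\otimes_k(k\oplus V)$ of the projection, in the category of algebras, lifts along $\mathrm{id}\otimes\kappa$ to a map of algebras $c\colon R\to R\otimes_k\Sh(V)$.
\end{lem}
\begin{proof}
Let $D_0$ be the section given by the unit of $k\oplus V$. Consider the pullback squares
\[\begin{tikzcd}
E\arrow[r]\arrow[d]&k\arrow[d]&&R'\arrow[r,"p_2"]\arrow[d,"p_1"']&R\arrow[d,"D"]\\
k\arrow[r]&k\oplus V&&R\arrow[r,"D_0"']&R\otimes_k(k\oplus V).
\end{tikzcd}\]
The unit of $R$ gives a map from the left square to the right one. For $a=1,2$, the map $p_a$ thus induces $f_a\colon R'\otimes_Ek\to R$. Let $C_a$ be its cofiber. Since $D_0$ and $D$ are both sections, composing the squares with the projections to $k$ and to $R$ identifies $f_1$ with $f_2$. So $C_1\simeq C_2$.

Apply $R'\otimes_E-$ to the left square, and compare the result with the right square. Both are pullback squares of spectra. The comparison is the identity at the initial vertex, $f_1$ and $f_2$ at the two middle vertices, and $f_1\otimes_k(k\oplus V)$ at the terminal vertex. Taking cofibers gives
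\[C_1\oplus C_2\simeq C_1\otimes_k(k\oplus V),\]
where $C_1$ is included as $C_1\otimes_kk$. Hence $C_1\simeq C_2\simeq C_1\otimes_kV$. As $C_1$ is connective and $V$ lies in positive degrees, $C_1$ and $C_2$ vanish.

Since $f_2$ is an equivalence, we obtain
\[R\otimes_{R'}R\simeq R\otimes_{R'}(R'\otimes_Ek)\simeq R\otimes_k(k\otimes_Ek).\]
Under this equivalence, the map $R\otimes_{R'}R\to R\otimes_k(k\oplus V)$ induced by the right square is $\mathrm{id}\otimes\kappa$. Its restriction to the second copy of $R$ is $D$. We take $c$ to be the inclusion of that copy.
\end{proof}

Suppose that we are given classes $m_i$ of degree $2$ and a family $Y$ in a graded-commutative ring. A \emph{standard monomial} is the product of an arbitrary monomial in the $m_i$ and a reduced monomial in $Y$.

\begin{prop}\label{prop:indep}
Let $R$ be a connected algebra such that $L_{R/k}$ is free. Suppose that we are given
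\begin{enumerate}
\item a map of algebras $\rho\colon R\to P_I$ and classes $m_i\in\pi_2R$ with $\rho(m_i)=\mu_i$ for $i\in I$;
\item a family $Y$ of homogeneous classes in $\pi_{\geq3}R$ whose images under $q$ are linearly independent.
\end{enumerate}
Then the standard monomials are linearly independent in $\pi_*R$. If they span $\pi_*R$, there is an equivalence of algebras $R\simeq P_I\otimes_kN(Y)$.
\end{prop}
\begin{proof}
Choose a map of $k$-modules $\lambda\colon\TAQ(R)\to V$ with $\lambda q(y)=y$ for $y\in Y$. The augmentation $R\otimes_kV\to V$ is surjective on homotopy, and $L_{R/k}$ is free. So the composite $L_{R/k}\to\TAQ(R)\to V$ lifts to an $R$-linear map $L_{R/k}\to R\otimes_kV$. This map classifies a section $D\colon R\to R\otimes_k(k\oplus V)$ such that $(\epsilon\otimes\mathrm{id})D$ sends each $y\in Y$ to $y\in V$. Lemmas \ref{lem:shuffle} and \ref{lem:exp} give a map of algebras
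\[\Psi\colon R\xrightarrow{\ c\ }R\otimes_k\Sh(V)\xrightarrow{\rho\otimes\nu}P_I\otimes_kN(Y).\]

Let $\mathfrak m$ be the augmentation ideal of $k[\mu_i\mid i\in I]\otimes N(Y)$. The quotient $\mathfrak m/\mathfrak m^2$ has the basis $\{\mu_i\}$ in degree $2$, and it equals $V$ in higher degrees. Since $D$ is a section, $(\mathrm{id}\otimes\epsilon)\Psi\simeq\rho$. Hence $\Psi(m_i)=\mu_i$. The choice of $D$ and Lemma \ref{lem:shuffle} give $\Psi(y)\equiv y$ modulo $\mathfrak m^2$.

It follows that $\Psi$ sends a standard monomial of length $l$ to the corresponding basis monomial modulo $\mathfrak m^{l+1}$. The $\mathfrak m$-adic filtration has finite length in each degree. So $\Psi$ sends the standard monomials to a basis, and both assertions follow.
\end{proof}

\section{The splitting and stability}\label{sec5}

It remains to find enough homotopy classes to apply Proposition \ref{prop:indep}. We use the following mod $p$ form of the classical homology decomposition.

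\begin{lem}\label{lem:filt}
Let $X$ be a CW complex with a single $0$-cell. There are subcomplexes $*=X_0\subseteq X_1\subseteq\cdots$ with union $X$ such that, for $n\geq1$:
\begin{enumerate}
\item $H_l(X_n)\to H_l(X)$ is an isomorphism for $l\leq n$, and $H_l(X_n)=0$ for $l>n$;
\item there is a pointed mod $p$ homology isomorphism $\bigvee_{b_n}S^n\to X_n/X_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a set of $(n+1)$-cells whose cellular boundaries form a basis of the space of boundaries in $C_n(X;k)$. Let $X_n$ be the union of these cells and the $n$-skeleton. Then (1) follows from the cellular chain complex. The space $X_n/X_{n-1}$ is $(n-1)$-connected. By (1), its reduced homology is $H_n(X)$, concentrated in degree $n$. The Hurewicz theorem lets us represent a basis by maps from $S^n$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X$ is as in Lemma \ref{lem:filt}. Put $R_n=X_n\otimes k$. By Proposition \ref{prop:free}, these algebras and $X\otimes k$ have free cotangent complexes.

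Lemma \ref{lem:filt}(2) provides loops in $X_1$, indexed by a set $I$, which form a basis of $H_1(X)$. By Corollary \ref{cor:hom}, they induce an equivalence $P_I\simeq R_1$. Let $m_i$ be the image of $\mu_i$ in $\pi_2R_n$ or $\pi_2(X\otimes k)$. The homomorphism $\pi_1X\to H_1(X)\cong C_p^{\oplus I}$ gives a pointed map $X\to B(C_p^{\oplus I})$, carrying the $i$th loop to the $i$th generating loop. Proposition \ref{prop:rho} then gives maps of algebras
\[R_n\longrightarrow X\otimes k\longrightarrow P_I\]
which send $m_i$ to $\mu_i$. Thus condition (1) of Proposition \ref{prop:indep} holds for all these algebras.

We construct, by induction on $n$, families $Z_n$ of homogeneous classes in $\pi_{\geq3}R_n$ such that:
\begin{enumerate}
\item[(a)] the classes $q(Z_n)$ are linearly independent in $\TAQ_*(R_n)$;
\item[(b)] the standard monomials in the $m_i$ and $Z_n$ form a basis of $\pi_*R_n$;
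\item[(c)] for $n\geq2$, the family $Z_n$ is the disjoint union of the image of $Z_{n-1}$ and a graded set isomorphic to $b_n$ copies of $Y_n$.
\end{enumerate}
We start with $Z_1=\varnothing$.

Let $n\geq2$, and put $C=k\otimes_{R_{n-1}}R_n\simeq(X_n/X_{n-1})\otimes k$. By Lemma \ref{lem:filt} and Corollary \ref{cor:hom}, $C$ is a tensor product of $b_n$ copies of $S^n\otimes k$. Since $\TAQ$ takes tensor products to sums, Lemma \ref{lem:sphere} shows that $\pi_*C=N(Y)$, where $Y$ consists of $b_n$ copies of $Y_n$ and $q(Y)$ is linearly independent. By Proposition \ref{prop:free} and Lemma \ref{lem:filt}(1), the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\TAQ_*(R_{n-1})\longrightarrow\TAQ_*(R_n)\longrightarrow\TAQ_*(C)\longrightarrow0
\end{equation}
is exact.

We claim that every element of $Y$ lifts to $\pi_*R_n$. Let $Y_{<d}$ be the set of elements of degree less than $d$, and suppose that a family $\widetilde Y_{<d}$ of lifts has been chosen. Let $F$ be the free $R_{n-1}$-module on the reduced monomials in $\widetilde Y_{<d}$. Let $f\colon F\to R_n$ be the resulting module map, and let $M$ be its cofiber.

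By \eqref{eq:ses}, the family $Z_{n-1}\sqcup\widetilde Y_{<d}$ has linearly independent image in $\TAQ_*(R_n)$. Proposition \ref{prop:indep} shows that its standard monomials are linearly independent in $\pi_*R_n$. By (b) for $n-1$, these monomials are, up to sign, the images of a basis of $\pi_*F$. So $f$ is injective on homotopy, and $\pi_dR_n\to\pi_dM$ is surjective.

On homotopy, $k\otimes_{R_{n-1}}f$ is the inclusion $N(Y_{<d})\subseteq N(Y)$. Thus $k\otimes_{R_{n-1}}M$ is $d$-connective. Since $R_{n-1}$ is connected and $M$ is connective, it follows that $M$ is $d$-connective and
\[\pi_dM\cong\pi_d(k\otimes_{R_{n-1}}M)\cong N(Y)_d/N(Y_{<d})_d.\]
The image of $\pi_dR_n\to\pi_dC$ therefore surjects onto this quotient. It also contains $N(Y_{<d})_d$, so it is all of $\pi_dC$. The claim follows by induction on $d$.

Let $\widetilde Y$ be the full family of lifts, and put $Z_n=Z_{n-1}\sqcup\widetilde Y$. Property (c) holds by construction, and (a) follows from \eqref{eq:ses}. Now form $f$ using all of $\widetilde Y$. Then $k\otimes_{R_{n-1}}f$ is an equivalence, so $f$ is an equivalence by connectivity. This proves (b).

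Finally, $X\otimes k\simeq\mathrm{colim}_nR_n$, and both $\pi_*$ and $\TAQ_*$ commute with this colimit. Hence $Z=\bigcup_nZ_n$ satisfies (a) and (b) for $X\otimes k$. Proposition \ref{prop:indep} and (c) give
\[X\otimes k\simeq P_I\otimes_kN(Z)\simeq P^{\otimes b_1}\otimes_k\bigotimes_{n\geq2}B_n^{\otimes b_n}.\]
The right side depends only on the numbers $b_n$. Applying the result to $\bigvee_n\bigvee_{b_n}S^n$ gives the remaining equivalence. All these algebras are connected, so the equivalences respect the augmentations.
\end{proof}

Corollary \ref{cor:torus} follows because $b_l(T^n)=\binom nl$ for $l\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For (1), choose a point in each component $X_\beta$ of $X$. Then $X\otimes k$ is the smash product over $\Ss$ of the algebras $X_\beta\otimes k$. For algebras $R$ and $R'$, we have
\[R\otimes R'\simeq R\otimes_k(k\otimes k)\otimes_kR',\]
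which has homotopy ring $\pi_*R\otimes\mathcal A_*\otimes\pi_*R'$. The formula now follows from Theorem \ref{thm:main}, passing to a filtered colimit if there are infinitely many components. A $k$-module is determined by its homotopy groups, and $\Sigma X$ determines the numbers $b_n$. So $k$ is stable. Part (2) follows directly from Theorem \ref{thm:main}.

For (3), both suspensions are $S^2\vee S^1$. The map $P\to(S^1\vee S^0)\otimes k$ has a retraction. On the other hand, $(S^1_+)\otimes k=k\otimes P$, with the algebra structure coming from the left factor. An equivalence would therefore give a map of algebras $P\to k\otimes P$ which is injective on homotopy. Let $m\in H_2(P)$ be the image of $\mu$.

Let $Q$ be the Dyer--Lashof operation of degree $4(p-1)$, that is, $Q^2$ for odd $p$ and $Q^4$ for $p=2$. In $\pi_*P$, we have $Q\mu=a\mu^{2p-1}$ for some $a\in k$. The pinch map induces a map of algebras $P\to P\otimes_kP$ sending $\mu$ to $\mu_1+\mu_2$. Additivity of $Q$ gives
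\[a(\mu_1+\mu_2)^{2p-1}=a(\mu_1^{2p-1}+\mu_2^{2p-1}).\]
So $a=0$, and hence $Qm=0$.

The Nishida relations hold in the homology of an $\Ee_\infty$-ring \cite[Theorem III.1.1]{BMMS86}. For a class of degree $2$, they give
\[\mathcal P^1_*Q^2m=m^p\quad(p\text{ odd}),\qquad Sq^2_*Q^4m=m^2+Q^3Sq^1_*m\quad(p=2).\]
For $p=2$, we have $H_1(P)=H_1(k)$, on which $Sq^1_*$ is injective. Since $Sq^1_*Sq^1_*=0$, this forces $Sq^1_*m=0$. Thus $m^p=0$ at every prime, which contradicts $\mu^p\neq0$.
\end{proof}

\end{document}
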